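# The high-dimensional Markowitz problem without short sales: When can the efficient frontier be estimated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quadratic programs whose parameters are estimated from $n$ Gaussian observations, when both the dimension $p$ and the number of linear constraints are of order $n$. The Markowitz problem without short sales is the main example. With a fixed number of constraints, the bias of the plug-in value is explicit and can be removed.

We show that the long-only efficient frontier can also be estimated consistently. This holds for every finite limit of $p/n$, including limits larger than 1, if the covariance matrix is well conditioned apart from finitely many large eigenvalues. No sparsity is assumed. The underlying theorem covers arbitrary coordinatewise convex constraints and costs.

We then show that an assumption on conditioning cannot be avoided. However small the positive limit of $p/n$, no estimator of the smallest long-only variance is consistent over covariance matrices with condition number $n^{o(1)}$. It follows that, when $\limsup p/n<1$, the value of a program with $m$ known linear constraints can be estimated uniformly over all covariance matrices if and only if $m=o(n)$.

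## 1. Introduction

The optimal value of a program with estimated parameters is usually too optimistic, and in high dimension this optimism persists as the sample grows. One would like to know whether the population value can be recovered at all. We consider this question for quadratic programs with many linear constraints, using portfolio selection as our running example.

Let us recall the problem of Markowitz (1952). There are $p$ assets, whose returns have mean $\mu$ and covariance $\Sigma$, and short sales are not allowed. Writing $e$ for the vector of ones, the *efficient frontier* is

$$
f(u)=\min\{w'\Sigma w:\ w\ge0,\ e'w=1,\ \mu'w\ge u\}. \tag{1}
$$

We call $f_0=f(-\infty)$ the smallest attainable variance. We observe $X_1,\dots,X_n$, i.i.d. $\mathcal N(\mu,\Sigma)$, with $p$ of order $n$, and wish to estimate $f$.

If the constraint $w\ge0$ is dropped, the frontier depends on the parameters only through a $2\times2$ matrix. El Karoui (2010) showed that the plug-in frontier then underestimates risk by a factor close to $1-p/n$, with a further explicit error due to the mean, and he constructed a consistent correction; see also Kan and Smith (2008). His results allow inequality constraints, provided their number is fixed. For $p>n$, the quadratic functionals involved can be estimated by moment methods [Kong and Valiant (2018), Hong, Li and Pan (2026)].

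Problem (1) has $p$ inequality constraints, and much less is known about it. Jagannathan and Ma (2003) interpreted these constraints as a form of shrinkage. Kondor, Papp and Caccioli (2017) computed the behavior of the plug-in solution by the replica method. The bounds of Fan, Zhang and Yu (2012) give an absolute error of order $\sqrt{\log p/n}$, which is uninformative when $f_0$ is of order $1/p$, as it is for well-conditioned $\Sigma$. To our knowledge, it was not known whether (1) can be estimated with vanishing relative error when $p\asymp n$.

A simple case shows where the difficulty lies. If $\Sigma=I$, the largest squared Sharpe ratio of a long-only portfolio is $\sum_j(\mu_j)_+^2$. Additive nonsmooth functionals of this kind can be estimated by polynomial approximation, at logarithmic rates [Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011)]. For general $\Sigma$, additivity is lost. The general theory of smooth functionals does not need additivity, but it requires smoothness and $p=o(n)$ [Koltchinskii and Li (2023), Chang and Kuchibhotla (2026)]. On the negative side, Blanchard, Carpentier and Gutzeit (2018) showed that testing whether a Gaussian mean lies in the orthant is as hard as estimating that mean, up to logarithmic factors. Consistency is decided within those factors.

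We prove a positive and a negative result.

* **The frontier (1) is consistently estimable** for $p=O(n)$ if the spectrum of $\Sigma$ lies in a fixed interval of $(0,\infty)$, except for finitely many eigenvalues of polynomial size (Theorem 4.1). This covers approximate factor models.
* **It is not consistently estimable in general**, for any positive limit of $p/n$, even if $\mu$ is known and the condition number is at most $\exp\{C(\log\log n)^2\}$ (Theorem 5.2).

The positive result concerns what is statistically possible. Our estimator is explicit, but its constants are enormous and we prove no rate. We do show that no estimator has a rate better than a power of $1/\log n$.

The paper is organized as follows. Section 2 determines how many constraints can be handled without assumptions on $\Sigma$. Section 3 treats general coordinatewise constraints, and Section 4 applies this work to (1). Section 5 contains the lower bounds. Classical facts are collected in the Appendix. Throughout, $\|\cdot\|$ is the Euclidean or operator norm, eigenvalues $\lambda_j$ are in decreasing order, and the constant $C$ may change from line to line.

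## 2. Quadratic programs with few linear constraints

Let $V$ be a known $p\times m$ matrix of rank $m$, let $Q\subset\mathbb R^m$ be known, and set

$$
F=\inf\{w'\Sigma w:\ V'w\in Q\}.
$$

We assume $0<F<\infty$. Let $\hat F$ be the same quantity computed from the sample covariance matrix $\hat\Sigma$.

**Theorem 2.1.** *Suppose $\limsup p/n<1$. There is an estimator whose ratio to $F$ tends to 1 in probability, uniformly over $\Sigma\succ0$, $V$ and $Q$, if and only if $m/n\to0$. In that case $(n-1)\hat F/(n-1-p+m)$ is such an estimator.*

Sufficiency follows from the Wishart argument of El Karoui (2010). The new part is necessity, which says that no other method reaches further.

**Proof.** Let $M=V'\Sigma^{-1}V$, $\hat M=V'\hat\Sigma^{-1}V$ and $\nu=n-1-p+m$. Then $F=\inf_{U\in Q}U'M^{-1}U$, and likewise for $\hat F$. By (A.5),

$$
\frac{n-1}{\nu}\hat M^{-1}=M^{-1/2}\,\frac{Y'Y}{\nu}\,M^{-1/2},
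$$

with $Y$ a $\nu\times m$ standard Gaussian matrix. The relative error is therefore at most $\|Y'Y/\nu-I\|$, which tends to 0 by (A.1) if $m/n\to0$.

Otherwise $m/n$ has a positive limit along a subsequence. Let $V'w$ consist of the first $m$ coordinates of $w$, let $Q$ be the probability simplex, and let the other assets be independent of these $m$, with a known distribution. Then $F$ is the value $f_0$ for the first $m$ assets, and Theorem 5.2 applies along the subsequence. ∎

## 3. Quadratic programs with coordinatewise constraints: Consistent estimation

Let $h(w)=\sum_jh_j(w_j)$, where each $h_j:\mathbb R\to(-\infty,\infty]$ is known, proper, closed and convex. Sign constraints, position limits and proportional transaction costs are all of this form. For a known scalar $b$, consider

$$
\mathcal V=\min_w\ \big\{\tfrac12w'\Sigma w-b\mu'w+h(w)\big\}, \tag{2}
$$

and call $w^*$ the solution. The proximal map $\eta(u)=\arg\min_w\{\frac12\|w-u\|^2+h(w)\}$ acts coordinatewise, through 1-Lipschitz functions. Fix $\rho>0$ and $\kappa\ge1$, and let $\mathcal C_n$ be the class of problems with

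$$
p\le\rho n,\qquad \kappa^{-1}I\preceq\Sigma\preceq I,\qquad \max\{\|\mu\|,\ |b|,\ \|\eta(0)\|\}\le\kappa .
$$

**Theorem 3.1.** *For every $\varepsilon>0$ there are estimators $\hat{\mathcal V}$ and $\hat w$ such that, for every $s>0$,*

$$
\sup_{\mathcal C_n}P(|\hat{\mathcal V}-\mathcal V|>\varepsilon)=O(n^{-s}),\qquad
\sup_{\mathcal C_n}\sup_{\|\gamma\|\le1}P(|\gamma'(\hat w-w^*)|>\varepsilon)=O(n^{-s}).
$$

Letting $\varepsilon$ tend to 0 slowly gives consistent estimators of the value and of the linear functionals of the optimal weights. We do not claim that $\hat w$ is feasible, or close to $w^*$ in norm.

Let us explain the method. The solution is the limit of the iteration

$$
w^0=0,\qquad u^t=(I-\Sigma)w^t+b\mu,\qquad w^{t+1}=\eta(u^t). \tag{3}
$$

We estimate each iterate by a vector with small bias, accepting noise of constant size. To pass through $\eta$, we expand a smoothed version of it around a pilot estimate, and estimate powers by products of independent copies. This device is standard for smooth functionals [Zhou, Li and Zhang (2021), Koltchinskii and Li (2023)].

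The obstacle to iterating it is that the expansion converges only if the coordinates of the pilot error have light tails. A bias that is small in norm need not have this property, because multiplication by $\Sigma$ can concentrate it on a few coordinates. We therefore need an accurate pilot and many inexpensive copies with *exactly* the same mean. Sections 3.2 and 3.3 construct them.

### 3.1. Networks and their fluctuations

By appending independent $\mathcal N(0,1)$ coordinates with $h_j=0$, we may assume $p=\lfloor\rho n\rfloor$. In this section, "known" means depending only on $(n,b,h)$. All bounds are uniform in $n$ and over $\mathcal C_n$, and $\overline{\lim}$ stands for $\limsup_n\sup_{\mathcal C_n}$.

A *batch* consists of $N=\lfloor an\rfloor$ disjoint pairs $(X,X^\circ)$ of observations, where $a>0$ is a constant. Its statistic $(S,Z)$ is the average over these pairs of

$$
T=\big(\tfrac12(X-X^\circ)(X-X^\circ)',\ \tfrac12\sqrt p\,(X+X^\circ)\big).
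$$

We can write

$$
S=\Sigma^{1/2}Y'Y\Sigma^{1/2}/N,\qquad Z=\sqrt p\,\mu+\sqrt{p/(2N)}\,\Sigma^{1/2}g,
$$

where $Y$ ($N\times p$) and $g\in\mathbb R^p$ are independent and standard Gaussian. A *data set* $D$ is a fixed finite number of disjoint batches. Its *cost* is the sum of the numbers $2a$.

For $x\in\mathbb C^p$, and for a matrix $J$ with $p$ rows, put

$$
|x|_r=\Big(\frac1p\sum_j|x_j|^r\Big)^{1/r},\qquad |J|_r=\Big(\frac1p\operatorname{tr}(JJ^*)^{r/2}\Big)^{1/r}.
$$

A family $\phi=(\phi_j)_{j\le p}$ of smooth functions $\mathbb R^q\to\mathbb R$ is *admissible* if, for some constant $C$,

$$
|\phi(0)|_2\le C,\qquad \sup|\partial^\beta\phi_j|\le C^{|\beta|}\quad\text{for all multi-indices }\beta\ne0 .
$$

A *network* on $D$ is a random vector in $\mathbb R^p$ given by a finite formula, whose shape does not depend on $n$ or on the problem, built from the following rules.

1. The vector $Z$ of a batch, and any known $y$ with $|y|_2$ bounded, are networks of depth 0.
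2. Linear combinations of networks with known bounded coefficients are networks. So is $Sx$, if $x$ is a network and $S$ comes from a batch. These operations do not increase depth.
3. If $v=(v^1,\dots,v^q)$ consists of networks of maximal depth $l-1$ and $\phi$ is admissible, then $\phi(v)=(\phi_j(v^1_j,\dots,v^q_j))_j$ is a network of depth $l$.

Our random vectors will depend on one *live* data set $D$, and possibly on other independent data, which we call *frozen*. They will be smooth, with polynomial growth. Let $J_x$ be the Jacobian of $x$ with respect to the Gaussian variables $(Y,g)$ of the live batches, and let $\mathbf E_D$ integrate over these variables only. For $r\ge2$ define the seminorms

$$
\mathsf A_r(x)=\overline{\lim}\,(\mathbf E|x|_2^r)^{1/r},\qquad
\mathsf B_r(x)=\overline{\lim}\,(\mathbf E|x|_r^r)^{1/r},
$$

$$
\mathsf N_r(x)=\mathsf A_r(x)+\overline{\lim}\,(\mathbf E|J_x|_r^r)^{1/r}.
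$$

They increase with $r$, and $\mathsf A_r\le\mathsf B_r$. For a tuple of vectors we take the maximum over its members. Finally, let $\Gamma=1+n^{-1/2}\sum(\|Y\|+\|g\|)$, the sum being over the batches of $D$. By (A.1), $\overline{\lim}(\mathbf E\Gamma^r)^{1/r}$ is bounded independently of $r$.

**Lemma 3.2.**

*(a) If $S$ comes from a live batch, then $\mathsf A_r(Sx)\le C\mathsf A_{2r}(x)$ and $\mathsf N_r(Sx)\le C\mathsf N_{2r}(x)$.*

*(b) $\mathsf B_r(x-\mathbf E_Dx)\le C\sqrt r\,\mathsf N_r(x)$, with $C$ universal.*

*(c) If $x$ is a network, then $|x|_2+\|J_x\|\le C\Gamma^C$. In particular, $\sup_r\mathsf N_r(x)<\infty$.*

**Proof.** We have $\|S\|\le C\Gamma^2$. With $\|\cdot\|_F$ the Frobenius norm, a variation $dY$ gives

$$
\|(dS)x\|\le 2\|Y\|\,\|dY\|_F\,\|x\|/N\le C\Gamma\,|x|_2\,\|dY\|_F .
$$

So $J_{Sx}=SJ_x+R$ with $\|R\|\le C\Gamma|x|_2$, and (a) follows from Hölder's inequality. The same identity gives (c) by induction on the formula, since admissible functions are Lipschitz. For (b), apply (A.2) to the real and imaginary parts of each coordinate, conditionally on the frozen data, and sum using (A.3). ∎

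### 3.2. On polynomial versions of a network

For admissible $\phi$, write

$$
P_c^d(\delta)=\sum_{|\beta|\le d}\frac{\partial^\beta\phi(c)}{\beta!}\,\delta^\beta ,
$$

applied coordinatewise. For real $\delta$ and $d\ge1$, Taylor's formula gives, in each coordinate,

$$
|P_c^d(\delta)-\phi(c+\delta)|+\|\nabla P_c^d(\delta)-\nabla\phi(c+\delta)\|\le\frac{C^{d+1}}{d!}\big(\|\delta\|^d+\|\delta\|^{d+1}\big). \tag{4}
$$

Let $D^1,D^2,\dots$ be frozen independent copies of $D$, called *references*. A *Taylor version* $\tilde x(D)$ of a network $x$ is defined recursively. Rules 1 and 2 are kept. A step $\phi(v)$ of depth $l$ is replaced by

$$
P_c^d\big(\tilde v(D)-c\big),\qquad c=\tilde v(D^l), \tag{5}
$$

where $\tilde v$ is a Taylor version of $v$. The order $d$ may vary from step to step, and repeated subformulas are treated separately.

If $x$ has depth $L$, then $\tilde x$ uses only the references $D^1,\dots,D^L$. Given these, it is a polynomial in the batch statistics of $D$, of degree bounded independently of $n$.

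**Lemma 3.3.** *For every network $x$, $r\ge2$ and $\varepsilon>0$, there is a Taylor version with $\mathsf N_r(\tilde x-x)\le\varepsilon$.*

**Proof.** We use induction on the formula. Rule 1 is trivial and rule 2 follows from Lemma 3.2(a). Let $x=\phi(v)$ have depth $l$, and put $K=\sup_s\mathsf N_s(v)<\infty$. For $d$ and $\varepsilon'\le1$ to be chosen, let $R=2r(d+1)$ and take $\tilde v$ with $\mathsf N_R(\tilde v-v)\le\varepsilon'$.

• *The Taylor remainder.* Given $D^1,\dots,D^{l-1}$, the vectors $\tilde v(D)$ and $c$ are i.i.d. By Lemma 3.2(b), their difference $\delta$ satisfies

$$
\mathsf B_s(\delta)\le C(K+1)\sqrt s,\qquad 2\le s\le R .
$$

So the vector of left-hand sides of (4) has $\mathsf B_{2r}$-seminorm at most $(C\sqrt{rd})^{d+1}/d!$, where $C$ depends on neither $d$ nor $\varepsilon'$. Since $c$ is frozen, the Jacobian of $P_c^d(\delta)-\phi(\tilde v)$ is

$$
\sum_i\operatorname{diag}\big(\partial_iP_c^d(\delta)-\partial_i\phi(\tilde v)\big)J_{\tilde v^i}.
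$$

By (A.3) and Hölder's inequality,

$$
\mathsf N_r\big(P_c^d(\delta)-\phi(\tilde v)\big)\le (C\sqrt{rd})^{d+1}/d!\,.
$$

We fix $d$ so that this is at most $\varepsilon/2$.

• *The change of argument.* We have $|\phi(\tilde v)-\phi(v)|_2\le C\sum_i|\tilde v^i-v^i|_2$. The Jacobian of this difference is

$$
\sum_i\operatorname{diag}(\partial_i\phi(\tilde v))(J_{\tilde v^i}-J_{v^i})+\sum_i\operatorname{diag}(a^i)J_{v^i},\qquad a^i=\partial_i\phi(\tilde v)-\partial_i\phi(v).
$$

Since $|a^i_j|\le C\min(1,\|\tilde v_j-v_j\|)$, we get $\mathsf B_{2r}(a^i)\le C\varepsilon'^{\,1/r}$. Hence $\mathsf N_r(\phi(\tilde v)-\phi(v))\le C\varepsilon'+CK\varepsilon'^{\,1/r}$, which is at most $\varepsilon/2$ for small $\varepsilon'$. ∎

### 3.3. On replacing large batches by small ones

Complex noise is a classical tool for unbiased estimation [Stefanski (1989)]. We use complex coefficients to make small batches imitate a large one.

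**Lemma 3.4.** *Let $D$ be a data set, $d^*$ an integer and $\alpha>0$. From a data set $\check D$ of cost at most $\alpha$, one can form one pair $(\check S,\check Z)$ for each batch of $D$, with the following properties. Each pair is a linear combination of batch statistics with known bounded complex coefficients. Every polynomial of degree at most $d^*$ has the same expectation at these pairs as at the batch statistics of $D$.*

We call $\check D$, with these pairs, a *surrogate of order $d^*$*.

**Proof.** For a batch of size $N$, take $d^*$ new batches of size $N'=\lfloor a'n\rfloor\le N$, with $a'$ small enough to meet the cost requirement. Newton's identities determine a monic polynomial of degree $d^*$ whose roots satisfy

$$
\sum_{i=1}^{d^*}c_i^{\,j}=(N'/N)^{j-1},\qquad 1\le j\le d^* .
$$

Its coefficients are bounded, and hence so are its roots. Put $(\check S,\check Z)=\sum_ic_i(S_i,Z_i)$.

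Cumulants are multilinear, and they add over independent summands. For $j\le d^*$, the $j$th cumulant tensor of $(\check S,\check Z)$ is therefore $\sum_ic_i^jN'^{\,1-j}=N^{1-j}$ times that of $T$. This is the $j$th cumulant tensor of $(S,Z)$, so the moments agree up to order $d^*$. Distinct batches are treated independently. ∎

We will also need to turn polynomial expressions back into networks. Call a random vector *approximable at depth $l$* if, for all $r$ and $\varepsilon$, its real and imaginary parts are within $\varepsilon$ in $\mathsf A_r$ of networks of depth at most $l$ built on the same batches.

**Lemma 3.5.** *Let $c$ and $\delta$ be tuples of real vectors, approximable at depth $l$, with $\mathsf B_r(\delta)<\infty$ for all $r$. Let $\phi$ be admissible, and let $Q_\beta$, $0<|\beta|\le d$, be fixed polynomials vanishing at 0. Then*

$$
y=\phi(c)+\sum_{0<|\beta|\le d}\partial^\beta\phi(c)\,Q_\beta(\delta)
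$$

*is approximable at depth $l+1$.*

**Proof.** We may take the $Q_\beta$ real. Replace each argument $t$ of each $Q_\beta$ by $\Lambda\sin(t/\Lambda)$. The result $\psi_\Lambda(c,\delta)$ is an admissible function of $(c,\delta)$. We have $|\Lambda\sin(t/\Lambda)|\le|t|$ and $|t-\Lambda\sin(t/\Lambda)|\le|t|^3/\Lambda^2$. The moment assumption thus gives $\mathsf B_r(y-\psi_\Lambda(c,\delta))=O(\Lambda^{-2})$. Fix a large $\Lambda$. Since $\psi_\Lambda$ is Lipschitz, it remains to replace $c$ and $\delta$ by sufficiently accurate networks. ∎

**Lemma 3.6.** *Let $\tilde x$ be a Taylor version of a network of depth $L$. Let $\check D$ be independent of its references, and be either a copy of $D$ or a surrogate whose order is at least the degree of every subformula of $\tilde x$. Then, with $\check D$ live, $\mathsf N_r(\tilde x(\check D))<\infty$ for all $r$, and $\tilde x(\check D)$ is approximable at depth $L$.*

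**Proof.** We use induction on the formula, for all such $\check D$ at once. Rules 1 and 2 follow from Lemma 3.2, because the surrogate coefficients are bounded.

Consider a step (5). The induction hypothesis applies both to $\tilde v(\check D)$ and to $c=\tilde v(D^l)$. By Lemma 3.4, these two tuples have the same mean given $D^1,\dots,D^{l-1}$. Applying Lemma 3.2(b) to each of them shows that $\delta=\tilde v(\check D)-c$ has $\mathsf B_r(\delta)<\infty$ for all $r$.

In each coordinate, $P_c^d(\delta)-\phi(c)$ and its gradient in $\delta$ are bounded by $C(1+\|\delta\|)^d$. Also $|\phi(c)|_2\le C(1+\sum_i|c^i|_2)$. Hölder's inequality and (A.3) give $\mathsf N_r(P_c^d(\delta))<\infty$. Approximability follows from Lemma 3.5, applied to the real and imaginary parts of $\delta$. ∎

### 3.4. Passing through a nonlinearity

A nonrandom vector $w$, depending on the problem, is *accessible at depth $L$* if, for all $\alpha,\varepsilon>0$, there is a network $x$ of depth at most $L$ and cost at most $\alpha$ with

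$$
\overline{\lim}\,|\mathbf Ex-w|_2\le\varepsilon .
$$

It is essential that $L$ depend on neither $\alpha$ nor $\varepsilon$.

The vector $\sqrt p\,\mu$ is accessible at depth 0. Linear combinations with known bounded coefficients preserve accessibility at depth $L$. So does multiplication by $\Sigma$, because $\mathbf E(Sx)=\Sigma\,\mathbf Ex$ when $S$ comes from a new batch. The main step of the proof is the following.

**Proposition 3.7.** *Let $\zeta=(\zeta_j)$ be known 1-Lipschitz functions on $\mathbb R$, with $|\zeta(0)|_2$ bounded. If $w$ is accessible at depth $L$, then $\zeta(w)$ is accessible at depth $L+1$.*

**Proof.** Fix $\alpha$ and $\varepsilon\le1$. By (A.6), there is an admissible $\phi$ with $\sup|\phi_j-\zeta_j|\le\varepsilon$ for all $j$. Choose a network $x$ of depth at most $L$, on a data set $D$ of cost at most $\alpha/(L+2)$, with $\overline{\lim}|\mathbf Ex-w|_2\le\varepsilon$. Put $K=\sup_r\mathsf N_r(x)$.

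• *The pilot.* Given $d$, let $R=2(d+1)$ and use Lemma 3.3 to find $\tilde x$ with $\mathsf N_R(\tilde x-x)\le\varepsilon$. Define

$$
u=\mathbf E_D\,\tilde x(D),\qquad c=\tilde x(D^{L+1}).
$$

Since $u-\mathbf Ex=\mathbf E_D(\tilde x-x)$, we have $\overline{\lim}\,\mathbf E|u-w|_2\le2\varepsilon$. Lemma 3.2(b) gives $\mathsf B_R(u-c)\le C(K+1)\sqrt R$. By (4),

$$
\overline{\lim}\,\mathbf E|P_c^d(u-c)-\phi(u)|_2\le (C\sqrt d)^{d+1}/d!\,,
$$

with $C$ independent of $d$. We fix $d$ so that this is at most $\varepsilon$. This also fixes $\tilde x$.

• *The copies.* Take $d$ independent surrogates $\check D_1,\dots,\check D_d$ of the order required by Lemma 3.6, with total cost at most $\alpha/(L+2)$. Set

$$
\delta^i=\operatorname{Re}\tilde x(\check D_i)-c,\qquad
y=\phi(c)+\sum_{i=1}^d\frac{\phi^{(i)}(c)}{i!}\,\delta^1\cdots\delta^i ,
$$

all products being coordinatewise. Given $D^1,\dots,D^{L+1}$, the $\delta^i$ are independent with mean $u-c$. The conditional mean of $y$ is therefore $P_c^d(u-c)$, and

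$$
\overline{\lim}\,|\mathbf Ey-\zeta(w)|_2\le\varepsilon+\overline{\lim}\,\mathbf E|\phi(u)-\zeta(u)|_2+\overline{\lim}\,\mathbf E|u-w|_2\le4\varepsilon .
$$

• *Return to a network.* By Lemmas 3.6 and 3.2(b), $c$ and the $\delta^i$ are approximable at depth $L$, and $\mathsf B_r(\delta^i)<\infty$ for all $r$. Lemma 3.5 gives a network of depth at most $L+1$ within $\varepsilon$ of $y$ in $\mathsf A_2$. It uses only $D^1,\dots,D^{L+1}$ and the surrogates, so its cost is at most $\alpha$. Its bias is asymptotically at most $5\varepsilon$. ∎

**Proof of Theorem 3.1.** The iteration (3) is a contraction with ratio $1-1/\kappa$ and fixed point $w^*$. Hence $\|w^*\|\le C$ and $\|w^t-w^*\|\le C(1-1/\kappa)^t$. Apply Proposition 3.7 repeatedly with $\zeta(x)=\sqrt p\,\eta(x/\sqrt p)$. For fixed $t$ and $\tau\in[0,1]$, the vectors

$$
\sqrt p\,w^t,\qquad \sqrt p\,(I-\Sigma)w^t,\qquad \sqrt p\,u^t,\qquad \sqrt p\,\eta(\tau u^t) \tag{6}
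$$

are accessible at depth $t+1$.

Let $G(u)=\max_w\{u'w-\frac12\|w\|^2-h(w)\}$, so that $\nabla G=\eta$ by (A.4). Put $u^*=(I-\Sigma)w^*+b\mu$. The maximum defining $G(u^*)$ is attained at $w^*$, which gives

$$
\mathcal V=\tfrac12w^{*\prime}(I-\Sigma)w^*-G(0)-\int_0^1u^{*\prime}\eta(\tau u^*)\,d\tau .
$$

The number $G(0)$ is known. Replace $(w^*,u^*)$ by $(w^t,u^t)$, and the integral by a Riemann sum. Since $\eta$ is 1-Lipschitz, the resulting error is at most $\varepsilon/3$, uniformly over $\mathcal C_n$, when $t$ and the number of terms are large enough.

It remains to estimate finitely many quantities $p^{-1}a'a^\circ$, with $a$ and $a^\circ$ of the form (6). Take networks $x$ and $x^\circ$ for them on disjoint data sets of cost at most $1/2$ each. The bias of $p^{-1}x'x^\circ$ can be made as small as we wish. By Lemma 3.2(c), its gradient with respect to the Gaussian variables has norm at most $C\Gamma^C/\sqrt p$. By (A.2), its deviation from its mean is $O(n^{-1/2})$ in every $L^r$. Markov's inequality gives the first claim.

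For the second claim, take $\hat w=x/\sqrt p$, where $x$ is a network for $\sqrt p\,w^t$, and apply the same argument to $\gamma'\hat w$. ∎

## 4. The efficient frontier, with or without factors

We now return to (1). Financial covariance matrices typically have a few very large eigenvalues, so we allow for them. Fix $\rho>0$, $\kappa\ge1$ and an integer $k\ge0$. Let $\Theta_n$ be the set of $(\mu,\Sigma)$ with $k<p\le\rho n$ and

$$
\kappa^{-1}\le\lambda_p(\Sigma)\le\lambda_{k+1}(\Sigma)\le1,\qquad\lambda_1(\Sigma)\le n^\kappa,\qquad\mu'\Sigma^{-1}\mu\le\kappa .
$$

Let

$$
\mathcal I=\{u\in[-\infty,\infty):\ f(u+\kappa^{-1}\sqrt{f_0})\le\kappa f_0\}.
$$

**Theorem 4.1.** *There is an estimator $\hat f$ such that, for every $\varepsilon>0$,*

$$
\sup_{\Theta_n}P\Big(\sup_{u\in\mathcal I}\Big|\frac{\hat f(u)}{f(u)}-1\Big|>\varepsilon\Big)\longrightarrow0 .
$$

The set $\mathcal I$ always contains $u=-\infty$, so $f_0$ is covered. It excludes the far end of the frontier, where the target return is nearly infeasible or the risk is a large multiple of $f_0$. The bound on $\mu'\Sigma^{-1}\mu$ says that Sharpe ratios are bounded, as in El Karoui (2010). Nothing is assumed about the eigenvectors of $\Sigma$, or about which assets the optimal portfolio holds.

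**Proof.** It suffices to construct an estimator with relative error $O(\varepsilon)$ for each fixed $\varepsilon$, and then to let $\varepsilon\to0$ slowly. We split the sample in three. The first two steps are void if $k=0$.

• *Locating the factors.* Write $\Sigma=\Sigma_0+FF'$, with $0\preceq\Sigma_0\preceq I$ and $F$ of size $p\times k$. Normalized differences of pairs from the first third give an $N\times p$ matrix $\mathbf X=Y_0\Sigma_0^{1/2}+Y_1F'$, where $N\asymp n$ and $Y_0,Y_1$ are standard Gaussian. Let $U$ contain its $k$ leading right singular vectors, and put $\Pi=I-UU'$.

Since $Y_1F'$ has rank at most $k$, we have $\|\mathbf X\Pi\|\le\|Y_0\|$, and so $\|Y_1F'\Pi\|\le2\|Y_0\|$. By (A.1), with probability tending to 1 we get $\|F'\Pi\|\le C$, and therefore $\|\Sigma^{1/2}\Pi\|\le C$.

Let $\hat G$ be the sample covariance of $U'X$ in the second third. With probability tending to 1, $\frac12U'\Sigma U\preceq\hat G\preceq2U'\Sigma U$. From now on we condition on the first two thirds and assume these bounds.

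• *A well-conditioned reformulation.* For each remaining observation, draw an independent $\xi\sim\mathcal N(0,I_k)$ and form

$$
\tilde X=\big(\Pi X+U\xi,\ \hat G^{-1/2}(U'X-\xi)\big)\in\mathbb R^{p+k}.
$$

Call its mean $\tilde\mu$ and its covariance $\tilde\Sigma$. For $y=(w,x)$, put $\bar w=\Pi w+U\hat G^{-1/2}x$. Then

$$
y'\tilde\Sigma y=\bar w'\Sigma\bar w+\|w-\bar w\|^2,\qquad\tilde\mu'y=\mu'\bar w .
$$

The bounds above give $y'\tilde\Sigma y\le C\|y\|^2$. Conversely,

$$
\|w\|\le\|\bar w\|+\|w-\bar w\|,\qquad \|x\|\le\sqrt2\big(\|\Sigma^{1/2}\bar w\|+\|\Sigma^{1/2}\Pi w\|\big),
$$

so $\|y\|^2\le Cy'\tilde\Sigma y$. Also $|\tilde\mu'y|^2\le\kappa\,y'\tilde\Sigma y$, so $\|\tilde\mu\|\le C$. Dividing returns by a fixed constant rescales the frontier in a known way, and we may therefore assume $\tilde\Sigma\preceq I$.

When $x=\hat G^{1/2}U'w$ we have $\bar w=w$. Let $\sigma^2$ be the minimum of $\|y\|^2$ subject to this constraint, $w\ge0$ and $e'w=1$. It is computable, and $\sigma^2\asymp f_0$. Rescaling $y$ by $\sigma$, we obtain

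$$
\frac{f(u)}{2\sigma^2}=\min\big\{\tfrac12y'\tilde\Sigma y:\ w\ge0,\ Hy=e_1,\ \tilde\mu'y\ge u/\sigma\big\}, \tag{7}
$$

where $Hy=(\sigma e'w,\ x-\hat G^{1/2}U'w)$ and $e_1$ is the first basis vector of $\mathbb R^{k+1}$. Note that $\|H\|\le n^C$.

• *Bounding the multipliers.* Let $u\in\mathcal I$. The value of (7) is then bounded away from 0 and $\infty$, and its solution $y^*=(w^*,x^*)$ has bounded norm. Since the constraints are polyhedral, there are multipliers with

$$
\tilde\Sigma y^*=H'z^*+b^*\tilde\mu+(\lambda,0),\qquad b^*\ge0,\quad\lambda\ge0,\quad\lambda'w^*=0,
$$

and with $b^*=0$ unless the return constraint is active. The number $b^*$ is a subgradient of the value of (7) as a function of $u/\sigma$. Convexity and the definition of $\mathcal I$ give $b^*\le C$. The $x$-block of the last display bounds the last $k$ coordinates of $z^*$. Taking the inner product with $y^*$ bounds the first coordinate, $z_1^*$.

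• *Estimating the dual.* Define

$$
\mathcal V(z,b)=\min_{y:\,w\ge0}\big\{\tfrac12y'\tilde\Sigma y-b\tilde\mu'y-z'Hy\big\}.
$$

This is a problem of the form (2). Call $\eta_z$ its proximal map. The fixed point equation for $y^*$ gives $\|\eta_{z^*}(0)\|\le2\|y^*\|+b^*\|\tilde\mu\|\le C_1$.

Cover $[-C,C]^{k+1}\times[0,C]$ by a grid of mesh $n^{-1}(1+\|H\|)^{-1}$ that includes the value $b=0$. Keep only the points with $\|\eta_z(0)\|\le C_1+1$, a condition we can check. There are polynomially many of them. By Theorem 3.1 and a union bound, $|\hat{\mathcal V}(z,b)-\mathcal V(z,b)|\le\varepsilon$ at all these points, with probability tending to 1. Put

$$
\hat f(u)=2\sigma^2\max_{(z,b)}\big\{z_1+bu/\sigma+\hat{\mathcal V}(z,b)\big\},
$$

with the convention $0\cdot(-\infty)=0$. Weak duality gives $\hat f(u)\le f(u)+2\sigma^2\varepsilon$.

For the reverse bound, take the grid point $(z,b)$ nearest to $(z^*,b^*)$, so that $b=0$ if $b^*=0$. The vector $\Delta=H'(z-z^*)+(b-b^*)\tilde\mu$ has norm $O(1/n)$. The point is retained for large $n$, because $\|\eta_z(0)-\eta_{z^*}(0)\|\le\|H'(z-z^*)\|$.

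On $\{w\ge0\}$, the Lagrangian at $(z^*,b^*)$ exceeds the value of (7) by at least $\|y-y^*\|^2/C$. Moving to $(z,b)$ changes it by $-\Delta'(y-y^*)$. Its minimum therefore decreases by at most $C\|\Delta\|^2$, and $\hat f(u)\ge f(u)-2\sigma^2(\varepsilon+o(1))$. These bounds hold simultaneously for all $u\in\mathcal I$, and $\sigma^2\le Cf(u)$. ∎

## 5. Limits of estimation

In this section $\mu=0$ is known, and $p/n\to\rho\in(0,\infty)$. We use the usual two-prior argument. If the two mixture laws of the sample are at total variation distance $o(1)$, and the values of $f_0$ under the two priors are separated, then every estimator fails with probability at least $1/2-o(1)$ at some parameter.

### 5.1. A reduction to a shift model

**Lemma 5.1.** *Let $d\le Kn$ and $\beta>0$. Let $A$ ($d\times p$), $a\in\mathbb R^p$ and $\Sigma_0\succeq0$ be fixed. For $\theta\in\mathbb R^d$, define $\Sigma_\theta$ by*

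$$
x'\Sigma_\theta x=\|Ax-(a'x)\theta\|^2+\beta^2n(a'x)^2+x'\Sigma_0x . \tag{8}
$$

*For two priors $\pi_0,\pi_1$ on $\theta$, the total variation distance between the mixture laws of $n$ observations from $\mathcal N(0,\Sigma_\theta)$ is at most*

$$
e^{-n/2}+\mathrm{TV}\big(\pi_0*\mathcal N(0,\varsigma^2I),\ \pi_1*\mathcal N(0,\varsigma^2I)\big),\qquad\varsigma=\beta/(2+\sqrt K).
$$

**Proof.** With $\xi$, $\xi^\circ$ and $g$ independent standard Gaussians, we can write

$$
X=A'\xi-aR+\Sigma_0^{1/2}\xi^\circ,\qquad R=\theta'\xi+\beta\sqrt n\,g .
$$

It therefore suffices to consider the $n\times d$ matrix $\Xi$ of the $\xi$'s and the vector of the $R$'s. Given $\Xi$, this vector is $\mathcal N(\Xi\theta,\beta^2nI)$. By (A.1), $\varsigma^2\Xi\Xi'\preceq\beta^2nI$ outside an event of probability at most $e^{-n/2}$. In that case the vector can be simulated from $y\sim\mathcal N(\theta,\varsigma^2I)$, by adding independent Gaussian noise to $\Xi y$. ∎

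### 5.2. Impossibility of consistent estimation

**Theorem 5.2.** *There are constants $c,C>0$, depending only on $\rho$, with the following property. If $\mathcal S_n$ is the set of covariance matrices with condition number at most $\exp\{C(\log\log n)^2\}$, then*

$$
\liminf_{n\to\infty}\ \inf_{\hat f}\ \sup_{\Sigma\in\mathcal S_n}P\Big(\Big|\frac{\hat f}{f_0}-1\Big|>c\Big)\ge\frac12 .
$$

The idea is to hide one bit in $\theta$, in such a way that noise destroys it but a linear program with $O(n)$ nonnegative variables reads it. The assets are the variables of this program.

The ingredients come from coding theory: polynomial secret sharing [Shamir (1979)], concatenation [Forney (1966)] and linear programming decoding [Feldman, Wainwright and Karger (2005)]. The recursion (11) below is of the kind used in threshold theorems [Aharonov and Ben-Or (1997)]. What we need in addition is to let the alphabets grow with the level. The losses in relative distance are then summable, while the size of the program remains linear.

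**Proof.**

• *The code.* Put

$$
q_l=2^{l+2},\qquad J=\lceil\log_2(2\log_2n)\rceil,\qquad B=q_1\cdots q_J=\exp\{O((\log\log n)^2)\}.
$$

Consider $T=\lfloor p/(21B)\rfloor$ trees of height $J$. A node of height $l\ge1$ has $q_l$ children, indexed by the finite field $\mathbb F_{q_l}$. There are $N=TB\asymp n$ leaves, and the number $M$ of internal nodes lies in $[N/8,N/7]$.

A node of height $l$ carries a symbol in $\mathbb F_{q_{l+1}}$. For $l\ge1$, fix an injection $s\mapsto(s_1,s_2)$ of $\mathbb F_{q_{l+1}}$ into $\mathbb F_{q_l}^2$. A *codeword* with *secret* $s$ is a function

$$
c(t)=r+s_1t+s_2t^2,\qquad t\in\mathbb F_{q_l},
$$

where $r\in\mathbb F_{q_l}$. There are $2q_l^2$ codewords, and two codewords with different secrets agree at no more than two points.

Under $\pi_i$, $i\in\{0,1\}$, every root receives the symbol $i$. Recursively, each internal node draws $r$ uniformly and independently, forms the codeword whose secret is its own symbol, and gives $c(t)$ to its child $t$. Call $\omega_v$ the symbol of node $v$. Let $\theta\in\mathbb R^{8N}$ list the indicator vectors of the leaf symbols, so that $\|\theta\|^2=N$.

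• *The assets.* We create one asset for each internal node $v$ and each codeword $c$ at its level. Their number is

$$
p_0=N\sum_{l=1}^J\frac{2q_l^2}{q_1\cdots q_l}\le21N\le p .
$$

For $x=(x_{v,c})$, put $a'x=e'x/M$ and define the following linear functions of $x$.

* For an internal node $v$, $\nu_v(s)$ is the sum of $x_{v,c}$ over the codewords with secret $s$.
* If $v$ is child $t$ of $v^\circ$, then $\nu_v^\uparrow(s)$ is the sum of $x_{v^\circ,c}$ over the codewords with $c(t)=s$.
* For a root, $\nu_v^\uparrow(s)=(a'x)1_{s=0}$.

Let $Ax$ list the $\nu_v^\uparrow$ over the leaves. Let $Hx$ list the $\nu_v-\nu_v^\uparrow$ over the internal nodes; $H$ has at most $3N$ rows. Define $\Sigma_\theta$ by (8), with

$$
\Sigma_0=B^2H'H+I/20
$$

and with a large constant $\beta$ chosen below. For these $p_0$ assets,

$$
M^2f_0=\beta^2n+\min_{x\ge0,\ a'x=1}\big\{\|Ax-\theta\|^2+B^2\|Hx\|^2+\|x\|^2/20\big\}. \tag{9}
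$$

Let us bound the eigenvalues. Apart from the terms in $a'x$, the entries of $A$ and $H$ are $0$ or $\pm1$. Counting nonzero entries in rows and columns gives $\|A\|\le C$ and $\|H\|\le Cq_J^{3/2}$, where we also used $\|a\|\le C/\sqrt n$. The eigenvalues of $\Sigma_\theta$ therefore lie in $[1/20,\ CB^2q_J^3]$, as required.

We take the remaining $p-p_0$ assets to be independent of each other and of everything else, with variance $B$. This adds $(p-p_0)/B=o(n)$ to $1/f_0$. We will see that $1/f_0\asymp n$, so these assets can be ignored.

• *The value under $\pi_0$.* Let $x_{v,c}=1$ if $c$ is the codeword used at $v$, and $x_{v,c}=0$ otherwise. Then $a'x=1$, $Hx=0$, $Ax=\theta$ and $\|x\|^2=M$. So the minimum in (9) is at most $N/140$.

• *The value under $\pi_1$.* Let $x\ge0$ with $a'x=1$, and put $\Delta_v=\sum_{s\ne\omega_v}\nu_v^\uparrow(s)$. At the roots, $\Delta_v=1$. At a node $v$ of height $l\ge1$, a codeword whose secret is not $\omega_v$ gives a wrong symbol to at least $q_l-2$ children. Hence

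$$
\frac1{q_l}\sum_{v'\text{ child of }v}\Delta_{v'}\ \ge\ \Big(1-\frac2{q_l}\Big)\sum_{s\ne\omega_v}\nu_v(s)\ \ge\ \Big(1-\frac2{q_l}\Big)\Delta_v-\|\nu_v-\nu_v^\uparrow\|_1 .
$$

We average this over each level and iterate. Every level has at least $T$ nodes, and $\sum_l2/q_l\le1/2$. So the average of $\Delta_v$ over the leaves is at least

$$
\frac12-\frac{\|Hx\|_1}{T}\ \ge\ \frac12-\frac{\sqrt3\,B\|Hx\|}{\sqrt N}.
$$

By the Cauchy–Schwarz inequality, the same average is at most $\sqrt7\,\|Ax-\theta\|/\sqrt N$. Combining the two bounds gives

$$
\|Ax-\theta\|^2+B^2\|Hx\|^2\ge N/40 . \tag{10}
$$

Thus $M^2f_0\le\beta^2n+N/140$ under $\pi_0$, and $M^2f_0\ge\beta^2n+N/40$ under $\pi_1$. In both cases $M^2f_0\asymp n$: under $\pi_1$, an upper bound follows by using any $x$ constructed as under $\pi_0$. The two ranges of $f_0$ are therefore separated by a fixed factor larger than 1.

• *The priors cannot be distinguished.* By Lemma 5.1, we may suppose that we observe $\theta$ plus $\mathcal N(0,\varsigma^2I)$ noise. Let $P_{l,s}$ be the law of the observations below a node of height $l$ with symbol $s$, and put

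$$
\epsilon_l=1-\int\min_s dP_{l,s}.
$$

The eight laws $P_{0,s}$ merge as $\varsigma\to\infty$, so we can fix $\beta$ such that $\epsilon_0\le2^{-8}$.

Write $P_{l-1,s}=(1-\epsilon_{l-1})Q+\epsilon_{l-1}R_s$, where the probability measure $Q$ does not depend on $s$. We can then generate the observations below a node of height $l$ as follows. Each child is independently declared *open* with probability $\epsilon_{l-1}$. The observations below child $t$ are drawn from $R_{c(t)}$ if it is open, and from $Q$ otherwise.

For each $t$, the symbol $c(t)$ is uniform whatever the secret is. On the event that at most one child is open, the law of the observations therefore does not depend on the secret. Consequently,

$$
\epsilon_l\le\binom{q_l}2\epsilon_{l-1}^2\le2^{2l+3}\epsilon_{l-1}^2 . \tag{11}
$$

The numbers $a_l=2^{2l+7}\epsilon_l$ satisfy $a_0\le1/2$ and $a_l\le a_{l-1}^2$. So $\epsilon_J\le2^{-2^J}\le n^{-2}$. The $T$ trees are independent, and the total variation distance is at most $T\epsilon_J\to0$. ∎

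### 5.3. On rates in the well-conditioned case

Even when consistent estimation is possible, it is necessarily slow. The next result adapts the moment-matching argument of Lepski, Nemirovski and Spokoiny (1999) and Blanchard, Carpentier and Gutzeit (2018). We make no attempt to optimize the exponent.

**Proposition 5.3.** *There are constants $\kappa$ and $c>0$, depending only on $\rho$, such that*

$$
\liminf_{n\to\infty}\ \inf_{\hat f}\ \sup_{\kappa^{-1}I\preceq\Sigma\preceq I}P\Big(\Big|\frac{\hat f}{f_0}-1\Big|>\frac c{(\log n)^5}\Big)\ge\frac12 .
$$

**Proof.** Use (8) with $A=I$, $a=e/p$ and $\Sigma_0=0$, choosing $\beta$ so that $\varsigma=3$. If $\max_j|\theta_j|\le3$, the eigenvalues of $\Sigma_\theta$ are bounded away from 0 and $\infty$, and a fixed rescaling puts $\Sigma_\theta$ in the stated class. Moreover, $p^2f_0-\beta^2n$ is the squared distance from $\theta$ to $\{x\ge0:\ a'x=1\}$.

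Let $r=\lceil\log n\rceil$, and take i.i.d. coordinates $\theta_j=1+\cos\Phi_j/\cos(\pi/2r)$. Here $\Phi_j$ is uniform on the odd multiples of $\pi/(2r)$ in $[0,2\pi)$ under $\pi_0$, and on the even multiples under $\pi_1$.

The two laws of $\theta_j$ have mean 1, are supported in $[-3,3]$, and have the same first $2r-1$ moments. The Hermite expansion of the Gaussian density then bounds the total variation distance in one coordinate by $(\sum_{i\ge2r}1/i!)^{1/2}=o(1/n)$.

Under $\pi_0$ we have $\theta\ge0$, and the choice $x=\theta/(a'\theta)$ shows that the squared distance is $O_P(1)$. Under $\pi_1$, each coordinate is at most $-r^{-2}$ with probability $1/(2r)$. The squared distance is then at least $p/(4r^5)$, with probability tending to 1. ∎

## 6. Conclusion

With few constraints, estimating the efficient frontier is a matter of correcting an explicit bias, and the spectrum of the covariance matrix plays no role. We have shown that this description stops being valid exactly when the number of constraints becomes proportional to the sample size.

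For the Markowitz problem without short sales, conditioning then becomes decisive. If the covariance matrix is well conditioned apart from a few factors, the frontier can be recovered, although neither the parameters nor the optimal portfolio can be estimated in norm. If the condition number is allowed to grow, even subpolynomially, it cannot be recovered by any method.

Several questions remain. We do not know the optimal rate in Theorem 4.1, nor the exact growth of the condition number at which consistency is lost. Our positive results are proved for Gaussian observations, and it would be useful to extend them to elliptical models. Finally, Proposition 5.3 suggests that accurate estimation of the long-only frontier at realistic sample sizes will require structural assumptions beyond those made here.

## Appendix: Classical results

**(A.1)** If $Y$ is an $N\times d$ standard Gaussian matrix and $t>0$, then $P(\|Y\|>\sqrt N+\sqrt d+t)\le e^{-t^2/2}$. If $d\le N$, its smallest singular value is below $\sqrt N-\sqrt d-t$ with probability at most $e^{-t^2/2}$ [Davidson and Szarek (2001), Theorem II.13].

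**(A.2)** If $\varphi$ is a smooth real function of a standard Gaussian vector and $r\ge2$, then

$$
(\mathbf E|\varphi-\mathbf E\varphi|^r)^{1/r}\le C\sqrt r\,(\mathbf E\|\nabla\varphi\|^r)^{1/r},
$$

with $C$ universal [Pisier (1986), Theorem 2.2].

**(A.3)** Let $J$ have rows $J_1,\dots,J_p$, and let $r\ge2$. Jensen's inequality, applied to the diagonal entries of $JJ^*$, gives $p^{-1}\sum_j\|J_j\|^r\le|J|_r^r$. The standard inequalities for Schatten norms give

$$
|J|_r\le\|J\|,\qquad |SJ|_r\le\|S\|\,|J|_r,\qquad |\operatorname{diag}(a)J|_r\le|a|_{2r}|J|_{2r}.
$$

**(A.4)** For a proper closed convex $h$, the proximal map $\eta$ is 1-Lipschitz, and it is the gradient of $u\mapsto\max_w\{u'w-\frac12\|w\|^2-h(w)\}$ [Moreau (1965)].

**(A.5)** If $W\sim\mathcal W_p(\Sigma,N)$ with $N\ge p$, and $V$ is a fixed $p\times m$ matrix of rank $m$, then $(V'W^{-1}V)^{-1}\sim\mathcal W_m((V'\Sigma^{-1}V)^{-1},N-p+m)$ [Eaton (1983), Proposition 8.9].

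**(A.6)** Let $\chi$ be a real Schwartz function with integral 1 whose Fourier transform is supported in $[-1,1]$, and put $\chi_\Omega(t)=\Omega\chi(\Omega t)$. If $\zeta$ is 1-Lipschitz, then $\phi=\zeta*\chi_\Omega$ satisfies $\sup|\phi-\zeta|\le C/\Omega$. Bernstein's inequality in $L^1$ gives $\sup|\phi^{(i)}|\le\|\chi\|_{L^1}\Omega^{i-1}$ for all $i\ge1$.

## References

Aharonov, D. and Ben-Or, M. (1997). Fault-tolerant quantum computation with constant error. *Proc. 29th ACM Symposium on Theory of Computing*.

Blanchard, G., Carpentier, A. and Gutzeit, M. (2018). Minimax Euclidean separation rates for testing convex hypotheses in $\mathbb R^d$. *Electron. J. Stat.* **12**.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39**.

Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

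Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **I**. North-Holland.

Eaton, M. L. (1983). *Multivariate Statistics: A Vector Space Approach*. Wiley.

El Karoui, N. (2010). High-dimensionality effects in the Markowitz problem and other quadratic programs with linear constraints: Risk underestimation. *Ann. Statist.* **38** 3487–3566.

Fan, J., Zhang, J. and Yu, K. (2012). Vast portfolio selection with gross-exposure constraints. *J. Amer. Statist. Assoc.* **107**.

Feldman, J., Wainwright, M. J. and Karger, D. R. (2005). Using linear programming to decode binary linear codes. *IEEE Trans. Inform. Theory* **51**.

Forney, G. D. (1966). *Concatenated Codes*. MIT Press.

Hong, S., Li, W. and Pan, G. (2026). High-dimensional precision matrix quadratic forms: Estimation framework for $p>n$. arXiv:2601.03815.

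Jagannathan, R. and Ma, T. (2003). Risk reduction in large portfolios: Why imposing the wrong constraints helps. *J. Finance* **58**.

Kan, R. and Smith, D. R. (2008). The distribution of the sample minimum-variance frontier. *Management Sci.* **54**.

Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

Kondor, I., Papp, G. and Caccioli, F. (2017). Analytic solution to variance optimization with no short positions. *J. Stat. Mech.*; arXiv:1612.07067.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113**.

Markowitz, H. (1952). Portfolio selection. *J. Finance* **7**.

Moreau, J.-J. (1965). Proximité et dualité dans un espace hilbertien. *Bull. Soc. Math. France* **93**.

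Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. **1206**. Springer.

Shamir, A. (1979). How to share a secret. *Comm. ACM* **22**.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* **18**.

Zhou, F., Li, P. and Zhang, C.-H. (2021). High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.
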